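# A direct proof of the symmetry of minimizers in constrained quasi-linear problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hajaiej and Squassina proved that a nonnegative minimizer of $\int j(u,|Du|)-\int F(|x|,u)$ under the constraint $\int G(u)=1$ is a translate of its Schwarz symmetrization $u^*$, provided the nontrivial critical set of $u^*$ is null. We give a short proof from the coarea formula and the isoperimetric theorem. It uses no polarization, Euler–Lagrange equation or compactness argument. It assumes neither the Pólya–Szegő inequality nor the Brothers–Ziemer theorem: both are proved along the way.

## 1. The theorem and earlier proofs

Let $1<p<N$ and $p^*=Np/(N-p)$. Let $\Omega$ be $\mathbb R^N$ or a ball $B_R$ centred at the origin. Functions in $W_0^{1,p}(\Omega)$ are extended by zero. Put

$$J(u)=\int j(u,|Du|)\,dx,\qquad \mathcal E(u)=J(u)-\int_\Omega F(|x|,u)\,dx .$$

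We assume the following.

- **(J)** The function $j:\mathbb R\times[0,\infty)\to[0,\infty)$ is Borel. For every $s$, $j(s,0)=0$ and $j(s,\cdot)$ is strictly convex.
- **(F)** $F(r,s)=\int_0^s f(r,\sigma)\,d\sigma$, where $f$ is a Carathéodory function, $f(\cdot,s)$ is nonincreasing for $s\ge0$, and $|f(|x|,s)|\le a(|x|)+C|s|^{p^*-1}$ with $a(|\cdot|)\in L^{(p^*)'}(\Omega)$.
- **(G)** $G$ is continuous and $|G(s)|\le C(|s|^p+|s|^{p^*})$.

For $u\geq 0$, let $u^*$ be its Schwarz symmetrization, and set

$$M=\operatorname{ess\,sup}u,\qquad C^*=\{x:\ Du^*(x)=0,\ 0<u^*(x)<M\}.$$

**Theorem 1.** *Let $u\ge0$ minimize $\mathcal E$ on $\{v\in W_0^{1,p}(\Omega):\int_\Omega G(v)=1\}$, with $\mathcal E(u)$ finite. If $|C^*|=0$, then $u=u^*(\cdot-c)$ a.e. for some $c\in\mathbb R^N$.*

The hypotheses of [HS, Theorem 1.1] imply (J), (F) and (G), so Theorem 1 contains that result in full. We do not need the differentiability, coercivity and growth conditions imposed there on $j$, nor the nondegeneracy of $G'$.

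The main step is the following.

**Theorem 2.** *Assume (J), and let $0\le u\in W^{1,p}(\mathbb R^N)$.*

*(a) We have $u^*\in W^{1,p}(\mathbb R^N)$ and $J(u^*)\le J(u)$.*

*(b) If $J(u^*)=J(u)<\infty$ and $|C^*|=0$, then $u$ is a.e. equal to a translate of $u^*$.*

### Earlier proofs

The earlier proofs known to me have three stages. They approximate $u^*$ by iterated polarizations of $u$. They show that this sequence converges strongly in $W^{1,p}$, which gives $\|Du\|_p=\|Du^*\|_p$. They then invoke the theorem of Brothers and Ziemer [BZ], that is, Theorem 2(b) for $j(s,t)=t^p$.

In [HS] (see also [S]), strong convergence comes from a nonsmooth Lagrange multiplier rule and the Dal Maso–Murat theorem on convergence of gradients. In [H] it comes from a weak–strong convergence property, for which the reader is referred to work of Visintin. Hajaiej and Krömer [HK] prove the required property on $\mathbb R^N$, using Young measures and an equi-integrability lemma for polarizations. Theirs is the simplest complete argument I know, and it already yields Theorem 2 for continuous $j$.

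The last stage is itself substantial. Brothers and Ziemer show that the superlevel sets of an extremal are balls, and that $|Du|$ is constant $\mathcal H^{N-1}$-a.e. on almost every level surface. They then prove that the balls are concentric. Ferone and Volpicelli [FV1, FV2] simplified the proof of concentricity. Burchard and Ferone [BF] obtained explicit bounds on the distance between the centres. These later proofs rely on the same description of the level surfaces; see [BF, Section 2].

### What is new

The contribution is the proof. Two short arguments replace all three stages.

1. We subtract from $j(s,\cdot)$ its tangent line at $\varphi(s)$, the slope of $u^*$ at height $s$. This gives an exact formula (8) for the energy lost under symmetrization. In the equality case it shows at once that $|Du|=\varphi(u)$ Lebesgue-a.e. No Jensen inequality on level surfaces, derivative of the distribution function, or fine representative of $u$ is needed. The dependence of $j$ on $u$ costs nothing.

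2. We compose $u$ with a primitive of $1/(\varphi+\varepsilon)$. The result is $1$-Lipschitz by the ordinary chain rule. Evaluating it at two points shows that the level balls are concentric.

The idea of deducing concentricity from a $1$-Lipschitz function of $u$ is taken from [FV2], which uses the radius of the level ball. The regularization by $\varepsilon$ removes the need to study the regularity of that radius. Using coarea and isoperimetry for Pólya–Szegő inequalities is classical [BZ]. They are combined with convex duality in [BCG], for anisotropic integrands depending only on the gradient.

### Tools

Write $P(E)$ for the perimeter of $E$. Besides basic facts on Sobolev and absolutely continuous functions, we use three textbook results. Here $0\le u\in W^{1,p}(\mathbb R^N)$.

**Coarea formula** ([AFP, Theorem 3.40], applied to truncations of $u$). For every Borel function $g\ge0$,

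$$\int g(u)|Du|\,dx=\int_0^\infty g(s)\,P(\{u>s\})\,ds. \tag{1}$$

**Isoperimetric theorem** ([M, Theorem 14.1]). If $|E|=|B_r|$ with $0<r<\infty$, then $P(E)\ge P(B_r)$. Equality holds only if $E$ is a ball up to a null set.

**Chain rule** ([Z, Theorem 2.1.11]). If $\psi$ is bounded and Borel and $\Psi(s)=\int_0^s\psi$, then $\Psi(u)\in W^{1,p}(\mathbb R^N)$ and $D\Psi(u)=\psi(u)Du$ a.e.

The earlier proofs also depend on these tools, through [BZ].

## 2. The radial profile

In Sections 2–4, $0\le u\in W^{1,p}(\mathbb R^N)$, and we may assume $M>0$. For $s>0$ let $E_s=\{u>s\}$, and define $\rho(s)\ge0$ by $|B_{\rho(s)}|=|E_s|$. The isoperimetric inequality says that

$$\delta(s):=P(E_s)-P(B_{\rho(s)})\ge0 .$$

By definition $u^*(x)=U(|x|)$, where $U:(0,\infty)\to[0,\infty)$ is nonincreasing and

$$U(r)>s\iff r<\rho(s).$$

Thus $U(0+)=M$ and $U(\infty)=0$. The functions $u$ and $u^*$ are equimeasurable: $|\{u\in A\}|=|\{u^*\in A\}|$ for every Borel set $A\subset(0,\infty)$. The facts in this section are standard, and we include their proofs.

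**$U$ is locally absolutely continuous.** Let $0<r_0\le r<r'$. If $U(r')<s<U(r)$, then $\rho(s)>r_0$, so $P(E_s)\ge P(B_{r_0})$. By (1),

$$P(B_{r_0})\,\bigl(U(r)-U(r')\bigr)\le\int_{\{U(r')<u<U(r)\}}|Du|\,dx .$$

By equimeasurability, the domain of integration has measure at most $|B_{r'}\setminus B_r|$. Disjoint intervals $(r,r')$ give disjoint domains. Since $|Du|\in L^p$ has uniformly small integral over sets of small measure, the claim follows.

In particular, $U(\rho(s))=s$ for $0<s<M$. The substitution $s=U(r)$ gives, for Borel $g\ge0$ and $0<s_1<s_2<M$,

$$\int_{s_1}^{s_2}g\,ds=\int_{\rho(s_2)}^{\rho(s_1)}g(U)|U'|\,dr,\qquad \int_0^M g\,ds=\int_0^\infty g(U)|U'|\,dr. \tag{2}$$

**The slope is a function of the height.** Put $\varphi(s)=|U'(\rho(s))|$ if $0<s<M$ and $U$ is differentiable at $\rho(s)$. Put $\varphi(s)=0$ for all other $s$. Then $\varphi$ is finite and Borel, and

$$|U'(r)|=\varphi(U(r))\quad\text{wherever $U$ is differentiable.} \tag{3}$$

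Indeed, let $s=U(r)$. If $U$ takes the value $s$ only at $r$, then $0<s<M$ and $r=\rho(s)$, so (3) is the definition of $\varphi$. Otherwise $U^{-1}(s)$ is a nondegenerate interval, at each point of which $U'$ is zero or undefined. Then both sides of (3) vanish.

This also shows that $r=\rho(U(r))$ whenever $U'(r)\ne0$. Since $|Du^*(x)|=|U'(|x|)|$ a.e. in $\mathbb R^N\setminus\{0\}$, polar coordinates and (2) give

$$\int g(u^*)|Du^*|\,dx=\int_0^\infty g(s)\,P(B_{\rho(s)})\,ds. \tag{4}$$

Finally, taking $g=\mathbf 1_{\{\varphi=0\}}$ in (2) and using (3), we get

$$\varphi>0\quad\text{a.e. in }(0,M). \tag{5}$$

## 3. The tangent-line identity

For $s\ge0$, let $h(s)$ be the right derivative of $j(s,\cdot)$ at $\varphi(s)$. By (J), $h$ is Borel, finite and nonnegative, and $h(s)>0$ whenever $\varphi(s)>0$. The corresponding tangent line is $t\mapsto h(s)t-k(s)$, where

$$k(s)=h(s)\varphi(s)-j(s,\varphi(s)).$$

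By strict convexity,

$$d(s,t):=j(s,t)-h(s)t+k(s)\ge0,\quad\text{with equality exactly when }t=\varphi(s). \tag{6}$$

In particular $k(s)=d(s,0)\ge0$. By (3) and (6), almost everywhere,

$$\begin{aligned} j(u,|Du|)+k(u)&=h(u)|Du|+d(u,|Du|),\\ j(u^*,|Du^*|)+k(u^*)&=h(u^*)|Du^*|. \end{aligned} \tag{7}$$

**Lemma.** *With all terms in $[0,\infty]$,*

$$J(u)=J(u^*)+\int_0^\infty h(s)\,\delta(s)\,ds+\int d(u,|Du|)\,dx. \tag{8}$$

*Proof.* The sets $A_n=\{s>1/n:\ k(s)\le n\}$ increase to $(0,\infty)$. By equimeasurability,

$$K_n:=\int_{\{u\in A_n\}}k(u)=\int_{\{u^*\in A_n\}}k(u^*)\le n\,|E_{1/n}|<\infty .$$

Integrate the two lines of (7) over $\{u\in A_n\}$ and $\{u^*\in A_n\}$ respectively. By (1) and (4),

$$\begin{aligned} \int_{\{u\in A_n\}}j(u,|Du|)+K_n&=\int_{A_n}h(s)P(B_{\rho(s)})\,ds+\int_{A_n}h\,\delta\,ds+\int_{\{u\in A_n\}}d(u,|Du|),\\ \int_{\{u^*\in A_n\}}j(u^*,|Du^*|)+K_n&=\int_{A_n}h(s)P(B_{\rho(s)})\,ds . \end{aligned}$$

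Insert the second line into the first, cancel $K_n$, and let $n\to\infty$ by monotone convergence. The sets $\{u=0\}$ and $\{u^*=0\}$ contribute nothing to (8), because the respective gradients vanish a.e. there and $j(0,0)=d(0,0)=0$. ∎

**Proof of Theorem 2(a).** Identity (8) gives $J(u^*)\le J(u)$. The case $j(s,t)=t^p$ shows that $|Du^*|\in L^p$. Also, $u^*$ belongs to $L^p$ and is locally absolutely continuous on every line that misses the origin. Since $N\ge2$, it follows that $u^*\in W^{1,p}(\mathbb R^N)$. ∎

## 4. The case of equality

**Proof of Theorem 2(b).** Since $J(u)=J(u^*)<\infty$, the last two terms of (8) vanish. By (6),

$$|Du|=\varphi(u)\quad\text{a.e. in }\mathbb R^N. \tag{9}$$

By (5), $h>0$ a.e. in $(0,M)$. Hence $\delta=0$ on a set $S\subset(0,M)$ of full measure. By the isoperimetric theorem, for each $s\in S$ the set $E_s$ is a ball $B_{\rho(s)}(c(s))$ up to a null set.

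We show that the centres coincide. For $\varepsilon>0$ put

$$\Psi(s)=\int_0^s\frac{d\sigma}{\varphi(\sigma)+\varepsilon}.$$

By the chain rule and (9), $|D\Psi(u)|\le1$ a.e. So $\Psi(u)$ agrees a.e. with a $1$-Lipschitz function $w$ on $\mathbb R^N$.

Take $s_1<s_2$ in $S$, and write $r_i=\rho(s_i)$ and $c_i=c(s_i)$. Since $\Psi$ is increasing,

$$w\le\Psi(s_1)\ \text{ on }\mathbb R^N\setminus B_{r_1}(c_1),\qquad w\ge\Psi(s_2)\ \text{ on }\overline{B_{r_2}(c_2)}.$$

These inequalities hold a.e. on the indicated sets, and hence everywhere on them by continuity.

Choose a unit vector $e$ with $c_2-c_1=|c_2-c_1|\,e$, and let $x_i=c_i+r_ie$. Since $B_{r_2}(c_2)\subset B_{r_1}(c_1)$, we have $|x_1-x_2|=r_1-r_2-|c_1-c_2|$. Therefore, by (2) and (3),

$$r_1-r_2-|c_1-c_2|\ \ge\ w(x_2)-w(x_1)\ \ge\ \Psi(s_2)-\Psi(s_1)=\int_{r_2}^{r_1}\frac{|U'|}{|U'|+\varepsilon}\,dr .$$

Letting $\varepsilon\to0$ gives

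$$|c_1-c_2|\le\mathcal L^1\bigl(\{r\in(r_2,r_1):\ U'(r)=0\}\bigr). \tag{10}$$

On $(r_2,r_1)$ we have $0<s_1\le U\le s_2<M$. So the hypothesis $|C^*|=0$ makes the right side of (10) zero. Thus $c(s)$ equals a fixed point $c$ for all $s\in S$, and

$$\int|u-u^*(\cdot-c)|\,dx=\int_0^M\bigl|E_s\,\triangle\,B_{\rho(s)}(c)\bigr|\,ds=0 .\qquad ∎$$

*Remark.* Estimate (10) holds without any assumption on $C^*$. For integrands independent of $u$, bounds of this kind are due to Burchard and Ferone [BF].

## 5. Proof of Theorem 1

The function $u^*$ is admissible. It lies in $W^{1,p}(\mathbb R^N)$ by Theorem 2(a) and vanishes outside $\Omega$, so it lies in $W_0^{1,p}(\Omega)$. Equimeasurability and $G(0)=0$ give $\int_\Omega G(u^*)=\int_\Omega G(u)=1$.

Next we compare the terms involving $F$. For $s>0$, the subsets $E_s\setminus B_{\rho(s)}$ and $B_{\rho(s)}\setminus E_s$ of $\Omega$ have the same finite measure. By (F), every value of $f(|\cdot|,s)$ on the first set is at most every value on the second. Hence

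$$\int_\Omega F(|x|,u)=\int_0^\infty\!\!\int_{E_s}f(|x|,s)\,dx\,ds\le\int_0^\infty\!\!\int_{B_{\rho(s)}}f(|x|,s)\,dx\,ds=\int_\Omega F(|x|,u^*).$$

Both double integrals converge absolutely, because $av+Cv^{p^*}\in L^1(\Omega)$ for $v=u$ and $v=u^*$, by the Sobolev and Hölder inequalities. Since $\mathcal E(u)$ is finite, it follows that $J(u)<\infty$.

Minimality gives $\mathcal E(u)\le\mathcal E(u^*)$. Together with the last display, this yields $J(u)\le J(u^*)$. By Theorem 2(a) equality holds, and by Theorem 2(b) $u$ is a translate of $u^*$. ∎
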